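\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,a4wide}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Bn}{\mathbb{B}^n}
\newcommand{\Kn}{\mathcal{K}_n}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}

\title{The Order of the Convex Mappings of the Unit Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Kn$ be the family of normalized biholomorphic mappings of the unit ball of $\C^n$ onto convex domains. We prove that the order of $\Kn$ equals $\sqrt{(n^2+1)/2}$. This gives the best exponent in the distortion theorem of Barnard, FitzGerald and Gong. The proof is based on the convexity of the logarithm of the Bergman kernel and the accompanying Brunn-Minkowski inequality, both due to Xiong. The optimal exponent for the growth of the Jacobian at the boundary is also determined.
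\end{abstract}

\maketitle

\section{Introduction}

Let $\Bn$ be the unit ball of $\C^n$. Denote by $\Kn$ the family of biholomorphic mappings $f$ of $\Bn$ onto convex domains in $\C^n$, normalized by $f(0)=0$ and $Df(0)=I$. Write $A_f:=D^2f(0)$, a symmetric bilinear mapping $\C^n\times\C^n\to\C^n$. The order (or trace order) of $\Kn$ is the number
\[
\ord\Kn:=\sup\left\{\tfrac12\left|\tr A_f(v,\cdot)\right|:f\in\Kn,\ |v|=1\right\}.
\]
It measures how much a convex mapping can distort volume. Namely, set
\[
\Delta_f(z):=(1-|z|^2)^{\frac{n+1}{2}}|\det Df(z)|.
\]
Then $\ord\Kn$ is the smallest $\alpha$ for which
\begin{equation}\label{eq:distortion}
\left(\frac{1-|z|}{1+|z|}\right)^{\alpha}\leq\Delta_f(z)\leq\left(\frac{1+|z|}{1-|z|}\right)^{\alpha},\ \ \ \forall\,f\in\Kn,\ z\in\Bn
\end{equation}
(cf. \cite{BFG94,Pfaltzgraff97}, or \S\,5 below). Our main result is the following

\begin{theorem}\label{th:order}
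For every $n\geq2$,
\[
\ord\Kn=\sqrt{\frac{n^2+1}{2}}.
\]
The supremum is attained by a mapping whose image is affinely equivalent to
\[
\Omega_1:=\left\{(x+iy,w')\in\C\times\C^{n-1}:|x|<\pi/2,\ |w'|^2<e^x\cos x\right\}.
\]
\end{theorem}

When $n=1$, the order is $1$ and \eqref{eq:distortion} is L\"owner's distortion theorem for convex univalent functions. The problem in several variables goes back to Barnard-FitzGerald-Gong \cite{BFG94}, who proved that $3/2\leq\ord\mathcal{K}_2<1.761$ and conjectured that $3/2$ is the true value. The corresponding value in $\C^n$ is $(n+1)/2$, which comes from the Cayley transform $z/(1-z_1)$. Pfaltzgraff-Suffridge \cite{PS99} disproved this conjecture for all $n\geq2$. Together with an upper bound due to T. Liu (see Gong \cite{GongBook}), this left
\[
\frac{n+1}{2}<\ord\Kn\leq1+\frac{n-1}{\sqrt2}.
\]
As far as we know, the exact value has remained open in every dimension $n\geq2$. We refer to Graham-Kohr \cite{GKBook} for an account of the problem. It should not be confused with that for the norm order of $\Kn$, which is known to be $1$ (cf. \cite{PS00}).

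We approach the problem through the Bergman kernel $K_\Omega$ of $\Omega=f(\Bn)$. The transformation formula reads
\begin{equation}\label{eq:transform}
K_\Omega(f(z))=\frac{n!}{\pi^n}\,\Delta_f(z)^{-2},
\end{equation}
so that \eqref{eq:distortion} is a gradient estimate for $\log K_\Omega$. Xiong \cite{Xiong24} proved that $\log K_\Omega$ is convex on every convex domain. His idea is that a convex family of domains stays pseudoconvex after real linear changes of the parameter, so that Berndtsson's subharmonicity theorem \cite{Berndtsson06} yields convexity. By scaling he also obtained a Brunn-Minkowski inequality for the Bergman kernel. Applied directly, the latter gives $\ord\Kn\leq\sqrt{n(n+1)/2}$, which is weaker than Liu's bound.

To reach the exact value, we apply Xiong's inequality to a second convex family, formed by projections of the Kobayashi indicatrices of $\Omega$. This produces another convex function, which we join to $\log K_\Omega$ by a segment of convex functions $\psi_\mu$, $0\leq\mu\leq1$. For each $\mu$ we consider the extremal problem for the derivative of $\psi_\mu$ in a direction $v$. The convexity of $\psi_\mu$ in the direction $iv$, which does not follow from plurisubharmonicity, then gives a differential inequality in $\mu$ for the extremal value. Integrating it, we obtain the following statement, whose case $\mu=0$ is Theorem \ref{th:order}.

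\begin{theorem}\label{th:family}
Let $n\geq2$ and $0\leq\mu\leq1$. If $f\in\Kn$ and $|v|=1$, then
\[
\left|\tr A_f(v,\cdot)-\mu\langle A_f(v,v),v\rangle\right|^2\leq(n-1)^2+(n+1-2\mu)^2.
\]
Equality holds for some $v$ and some $f$ whose image is affinely equivalent to $\Omega_1$.
\end{theorem}

The exponent $\alpha=\ord\Kn$ in \eqref{eq:distortion} is forced by the behavior of $\Delta_f$ near the origin. If a multiplicative constant is allowed, then a smaller exponent suffices, and it can be determined as well.

\begin{theorem}\label{th:boundary}
Let $n\geq2$ and $\beta_n:=\max\left\{\frac{n+1}{2},\frac{n}{\sqrt2}\right\}$. Then the following hold:
\begin{itemize}
\item[$(1)$] For every $\varepsilon>0$ there is a constant $C=C(n,\varepsilon)$ such that
\[
C^{-1}\left(\frac{1-|z|}{1+|z|}\right)^{\beta_n+\varepsilon}\leq\Delta_f(z)\leq C\left(\frac{1+|z|}{1-|z|}\right)^{\beta_n+\varepsilon},\ \ \ \forall\,f\in\Kn,\ z\in\Bn.
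\]
\item[$(2)$] There exists $f\in\Kn$ with $\Delta_f(r,0,\dots,0)=\left(\frac{1+r}{1-r}\right)^{\beta_n}$ for all $r\in(-1,1)$.
\end{itemize}
\end{theorem}

Thus the conjectured exponent $(n+1)/2$ is the correct one at the boundary when $n=2$, but not when $n\geq3$. We do not know whether one may take $\varepsilon=0$, and we do not determine the maximum of $\Delta_f(z)$ for a fixed $z\neq0$.

Finally, we record a consequence for the Bergman kernel.

\begin{corollary}\label{cor:Bergman}
Let $n\geq2$ and $a>0$, and let $\Omega$ range over the convex domains in $\C^n$ that are biholomorphic to $\Bn$.
\begin{itemize}
\item[$(1)$] All the functions $-K_\Omega^{-a}$ are plurisubharmonic if and only if $a\leq\frac{n+1}{2(n^2+1)}$.
\item[$(2)$] All the functions $-K_\Omega^{-a}$ are convex if and only if $a\leq\frac{1}{2n}$.
\end{itemize}
\end{corollary}

The sufficiency in (2) is Xiong's. The necessity shows that the exponent $a=\frac1{n+1}$, proposed in a question of Wang-Liu-Zhang recorded in \cite{Xiong24}, is not admissible.

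\section{Convex mappings and Bergman kernels}

From now on $n\geq2$. We begin with a known fact (cf. \cite{GKBook}).

\begin{lemma}\label{lm:compact}
The family $\Kn$ is compact for locally uniform convergence, and $|A_f(v,v)|\leq2$ whenever $f\in\Kn$ and $|v|=1$.
\end{lemma}

\begin{proof}
Let $f=\sum_{k\geq1}P_k$ be the homogeneous expansion, and let $\omega=e^{2\pi i/k}$. By convexity,
\[
\zeta\mapsto f^{-1}\Big(\frac1k\sum_{j=1}^kf(\omega^j\zeta v)\Big)=\zeta^kP_k(v)+O(\zeta^{2k})
\]
maps the unit disc $\mathbb{D}$ into $\Bn$, so that $|P_k(v)|\leq1$. Hence $|A_f(v,v)|\leq2$ and $\Kn$ is locally bounded. A limit of mappings in $\Kn$ is biholomorphic by Hurwitz's theorem. By the Schwarz lemma, each $f\in\Kn$ maps every closed ball $\{|z|\leq r\}$, $r<1$, onto a convex set, and this property passes to the limit.
\end{proof}

Let $\Omega\subset\C^n$ be a convex domain biholomorphic to $\Bn$. For a function $u$ on $\Omega$ and $v\in\C^n$, we denote by $\partial_vu(w)$ and $\partial_v\bar\partial_vu(w)$ the derivatives $\partial/\partial\zeta$ and $\partial^2/\partial\zeta\partial\bar\zeta$ of $u(w+\zeta v)$ at $\zeta=0$. Functions of $(w,v)$ are always differentiated in $w$, with $v$ fixed. Define $\lambda(w,v)\geq0$ by
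\begin{equation}\label{eq:lambda}
(n+1)\lambda(w,v)^2=\partial_v\bar\partial_v\log K_\Omega(w).
\end{equation}
This metric is biholomorphically invariant, and on the ball it is given by
\begin{equation}\label{eq:ball}
\lambda(z,X)^2=\frac{|X|^2}{1-|z|^2}+\frac{|\langle X,z\rangle|^2}{(1-|z|^2)^2}.
\end{equation}
It coincides with the Kobayashi metric. Thus $\lambda(w,X)\leq1$ if and only if there is a holomorphic mapping $\phi:\mathbb{D}\to\Omega$ with $\phi(0)=w$ and $\phi'(0)=X$.

For $v\neq0$ and $0\leq\mu\leq1$, set
\[
\psi_\mu(w,v):=\log K_\Omega(w)-\mu\log\lambda(w,v)^2,
\]
\[
L_\mu(w,v):=-\frac{\re\partial_v\psi_\mu}{\lambda},\ \ \ \ B(w,v):=-\frac{\re\partial_v\log\lambda^2}{\lambda}.
\]
Then $L_\mu=L_0-\mu B$. The quantities $L_\mu$ and $B$ do not change if $v$ is multiplied by a positive number, or if a complex affine isomorphism is applied to the triple $(\Omega,w,v)$. Since $\mathrm{Aut}(\Bn)$ is transitive, these operations reduce any triple to one with
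\begin{equation}\label{eq:normalized}
\Omega=f(\Bn),\ \ f\in\Kn,\ \ w=0,\ \ |v|=1.
\end{equation}

\begin{lemma}\label{lm:jets}
In the situation \eqref{eq:normalized}, we have $\lambda(0,v)=1$ and
\begin{equation}\label{eq:first}
\partial_v\log K_\Omega=-\tr A_f(v,\cdot),\ \ \ \ \partial_v\log\lambda^2=-\langle A_f(v,v),v\rangle.
\end{equation}
For any triple $(\Omega,w,v)$, we have $|B|\leq2$ and
\begin{equation}\label{eq:second}
\partial_v\bar\partial_v\psi_\mu\leq(n+1-2\mu)\lambda^2.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to consider \eqref{eq:normalized}. Let $F=f^{-1}$, so that $F(w)=w-\frac12A_f(w,w)+O(|w|^3)$. The first identity in \eqref{eq:first} follows from $K_\Omega=(K_{\Bn}\circ F)\,|\det DF|^2$. Next, the vector
\[
X(\zeta):=DF(\zeta v)v=v-\zeta A_f(v,v)+O(\zeta^2)
\]
is holomorphic in $\zeta$, and \eqref{eq:ball} gives
\[
\log\lambda(\zeta v,v)^2=\log|X(\zeta)|^2+2|\zeta|^2+O(|\zeta|^3).
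\]
This proves the second identity, and $|B|\leq2$ follows from Lemma \ref{lm:compact}. Since $\log|X|^2$ is subharmonic, we also obtain $\partial_v\bar\partial_v\log\lambda^2\geq2$ at the origin. Together with \eqref{eq:lambda}, this gives \eqref{eq:second}.
\end{proof}

\section{Xiong's inequality for projected indicatrices}

We shall use the following results (\cite{Xiong24}, Theorem 1.1 and Corollary 1.4).

\begin{theorem}[Xiong]\label{th:Xiong}
If $D\subset\C^m$ is a convex domain, then $\log K_D$ is convex. If $D_0,D_1\subset\C^m$ are convex domains, $z_0\in D_0$ and $z_1\in D_1$, then
\[
K_{D_0+D_1}(z_0+z_1)^{-\frac1{2m}}\geq K_{D_0}(z_0)^{-\frac1{2m}}+K_{D_1}(z_1)^{-\frac1{2m}}.
\]
\end{theorem}

\begin{proposition}\label{prop:convex}
Fix $v\neq0$. Then $\exp\big(-\frac{\psi_1(\cdot,v)}{2(n-1)}\big)$ is concave on $\Omega$, and $\psi_\mu(\cdot,v)$ is convex on $\Omega$ for every $\mu\in[0,1]$.
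\end{proposition}

\begin{proof}
We may assume that $|v|=1$. Let $I(w):=\{X:\lambda(w,X)<1\}$, and let $E(w)$ be the orthogonal projection of $I(w)$ to $v^\perp\cong\C^{n-1}$. A convex combination of two holomorphic mappings $\mathbb{D}\to\Omega$ takes its values in $\Omega$. Hence, with $w_t:=(1-t)w_0+tw_1$ and $0<t<1$, we have $(1-t)I(w_0)+tI(w_1)\subset I(w_t)$, and therefore
\[
(1-t)E(w_0)+tE(w_1)\subset E(w_t).
\]
The Bergman kernel decreases when the domain increases, and $K_{cE}(0)=c^{-2(n-1)}K_E(0)$ for $c>0$. Thus Theorem \ref{th:Xiong} with $m=n-1$ shows that $w\mapsto K_{E(w)}(0)^{-\frac1{2(n-1)}}$ is concave.

Let $G$ be the matrix of the Hermitian form $\lambda(w,\cdot)^2$. We have $K_\Omega(w)=\frac{n!}{\pi^n}\det G$, because this holds on the ball and both sides transform in the same way. The set $E(w)$ is the unit ball of the quotient form on $\C^n/\C v$. Its matrix is a Schur complement in $G$, with determinant $\det G/\lambda(w,v)^2$. It follows that
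\[
K_{E(w)}(0)=\frac{(n-1)!}{\pi^{n-1}}\cdot\frac{\det G}{\lambda(w,v)^2}=\frac{\pi}{n}\,e^{\psi_1(w,v)}.
\]
This proves the first assertion. In particular, $\psi_1(\cdot,v)$ is convex. So is $\psi_0=\log K_\Omega$ by Theorem \ref{th:Xiong}, and hence so is $\psi_\mu=(1-\mu)\psi_0+\mu\psi_1$.
\end{proof}

\begin{remark}
For ellipsoids centered at the origin, the inequality in Theorem \ref{th:Xiong} reduces to the classical Brunn-Minkowski inequality. The latter was applied to the full Kobayashi indicatrices of a convex domain by B\l ocki-Zwonek \cite{BZ20}. In one variable, the averaging of holomorphic discs appears in Minda-Wright \cite{MW82}.
\end{remark}

We need two consequences of Proposition \ref{prop:convex}.

\begin{lemma}\label{lm:key}
The following inequalities hold:
\begin{itemize}
\item[$(1)$] $|L_1|\leq\sqrt2\,(n-1)$.
\item[$(2)$] Let $w(t)$ move with unit $\lambda$-speed along a real line in $\Omega$, in the direction $v$. Then, at $(w(t),v)$,
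\[
\frac{d}{dt}L_\mu\geq BL_\mu-2(n+1-2\mu),\ \ \ 0\leq\mu\leq1.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(1) Concave functions are superharmonic on complex lines. Thus Proposition \ref{prop:convex} and \eqref{eq:second} give
\[
|\partial_v\psi_1|^2\leq2(n-1)\,\partial_v\bar\partial_v\psi_1\leq2(n-1)^2\lambda^2.
\]

(2) Regard $\psi:=\psi_\mu(w+\zeta v,v)$ and $\lambda=\lambda(w+\zeta v,v)$ as functions of $\zeta=x+iy$. Then
\[
L_\mu=-\frac{\psi_x}{2\lambda},\ \ \ \ B=-\frac{\lambda_x}{\lambda^2},\ \ \ \ \frac{d}{dt}=\frac1\lambda\frac{\partial}{\partial x},
\]
so that
\[
\frac{d}{dt}L_\mu=BL_\mu-\frac{\psi_{xx}}{2\lambda^2}.
\]
By Proposition \ref{prop:convex}, $\psi_{yy}\geq0$. In view of \eqref{eq:second}, it follows that
\[
\psi_{xx}\leq\psi_{xx}+\psi_{yy}=4\psi_{\zeta\bar\zeta}\leq4(n+1-2\mu)\lambda^2.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{th:order} and \ref{th:family}}

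It suffices to prove Theorem \ref{th:family}. Set
\[
h(\mu):=\sup\left\{\left|\tr A_f(v,\cdot)-\mu\langle A_f(v,v),v\rangle\right|:f\in\Kn,\ |v|=1\right\}.
\]
Replacing $v$ by $e^{i\theta}v$ multiplies the expression inside the modulus by $e^{i\theta}$. Hence, by \eqref{eq:normalized} and \eqref{eq:first}, $h(\mu)$ is the supremum of $L_\mu(w,v)$ over all triples $(\Omega,w,v)$. It is attained, by Lemma \ref{lm:compact}.

\begin{proof}[Proof of the inequality in Theorem \ref{th:family}]
Since $L_\mu=L_0-\mu B$ and $|B|\leq2$, the function $h$ is Lipschitz on $[0,1]$. Let $\mu\in(0,1)$ be a point where $h$ is differentiable. Take a triple $(\Omega,w,v)$ with $L_\mu(w,v)=h(\mu)$, and put $b:=B(w,v)$. For all $\nu\in[0,1]$,
\[
h(\nu)\geq L_\nu(w,v)=h(\mu)-(\nu-\mu)b,
\]
with equality at $\nu=\mu$. Therefore $h'(\mu)=-b$.

On the other hand, the function $L_\mu(\cdot,v)$ on $\Omega$ has a maximum at $w$, so its derivative along the line $w+\R v$ vanishes there. Lemma \ref{lm:key}\,(2) yields $b\,h(\mu)\leq2(n+1-2\mu)$. Thus
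\[
-(h^2)'(\mu)\leq4(n+1-2\mu)\ \ \ \text{for almost every }\mu\in(0,1).
\]
We integrate over $[\mu,1]$ and use $h(1)^2\leq2(n-1)^2$, which is Lemma \ref{lm:key}\,(1). This gives
\[
h(\mu)^2\leq2(n-1)^2+4(1-\mu)(n-\mu)=(n-1)^2+(n+1-2\mu)^2.\qedhere
\]
\end{proof}

Our examples have the form $(g_1(z_1),g_2(z_1)z')$, a form familiar from the work of Roper-Suffridge \cite{RS95}. It is convenient to start from the Siegel domain
\[
\mathcal{S}:=\{(\zeta,u)\in\C\times\C^{n-1}:\re\zeta>|u|^2\},
\]
which is the image of $\Bn$ under
\begin{equation}\label{eq:Cayley}
\zeta=\frac{1+z_1}{1-z_1},\ \ \ \ u=\frac{z'}{1-z_1}.
\end{equation}
Its Bergman kernel is $c_n(\re\zeta-|u|^2)^{-(n+1)}$ for some $c_n>0$.

\begin{proof}[Proof of the sharpness in Theorem \ref{th:family}]
The function $R(x):=\sqrt{e^x\cos x}$ satisfies
\[
\frac{R''}{R}=\frac{(1-\tan x)^2}{4}-\frac{1+\tan^2x}{2}=-\frac{(1+\tan x)^2}{4}\leq0
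\]
on $(-\pi/2,\pi/2)$. Hence $\Omega_1=\{|w'|<R(x)\}$ is convex. Write $w_1=x+iy$ and set
\[
\zeta=e^{iw_1},\ \ \ \ u=e^{-(1-i)w_1/2}\,w'.
\]
This maps $\{|x|<\pi/2\}\times\C^{n-1}$ biholomorphically onto $\{\re\zeta>0\}\times\C^{n-1}$, and
\[
\re\zeta-|u|^2=e^{-x-y}\left(e^x\cos x-|w'|^2\right).
\]
Thus $\Omega_1$ is biholomorphic to $\mathcal{S}$. The squared modulus of the Jacobian is $e^{-2y-(n-1)(x+y)}$, so that
\[
K_{\Omega_1}(w)=c_n\,e^{2x}\left(e^x\cos x-|w'|^2\right)^{-(n+1)}.
\]
Take $w'=0$ and $v=e_1:=(1,0,\dots,0)$. Then $\lambda=1/(2\cos x)$ by \eqref{eq:lambda}, and
\[
\psi_\mu=-(n-1)x-(n+1-2\mu)\log\cos x+\mathrm{const}.
\]
Consequently,
\[
L_\mu=(n-1)\cos x-(n+1-2\mu)\sin x.
\]
At the point where $\tan x=-\frac{n+1-2\mu}{n-1}$, this equals $\sqrt{(n-1)^2+(n+1-2\mu)^2}$. Reducing the triple to the form \eqref{eq:normalized}, we obtain the required $f$ and $v$.
\end{proof}

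\section{Proof of Theorem \ref{th:boundary}}

Consider the one-parameter group of automorphisms of $\Bn$ given by
\[
\phi_t(z):=\left(\frac{z_1\cosh t+\sinh t}{z_1\sinh t+\cosh t},\ \frac{z'}{z_1\sinh t+\cosh t}\right),\ \ \ t\in\R.
\]
Let $f\in\Kn$ and $\Omega=f(\Bn)$. Denote by $g$ the Riemannian metric on $\Omega$ with norm $\lambda$, and by $\nabla$ its Levi-Civita connection. The sectional curvature of $g$ lies in $[-4,-1]$, and
\[
c(t):=f(\phi_t(0))=f(e_1\tanh t)
\]
is a unit speed geodesic. Dots will denote ordinary derivatives in $\C^n$. Set
\[
T_f(t):=L_0(c(t),\dot c(t)),\ \ \ \ B_f(t):=B(c(t),\dot c(t)).
\]
Let $f_s\in\Kn$ be obtained from $f\circ\phi_s$ by affine normalization. Then $T_{f_s}(t)=T_f(s+t)$ and $B_{f_s}(t)=B_f(s+t)$. Moreover, \eqref{eq:transform} gives
\begin{equation}\label{eq:integral}
\log\Delta_f(re_1)=\int_0^tT_f(s)\,ds,\ \ \ \text{where}\ \ e^{2t}=\frac{1+r}{1-r}.
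\end{equation}
Since $|T_f|\leq2\ord\Kn$, this proves \eqref{eq:distortion} with $\alpha=\ord\Kn$, after a unitary change of coordinates. Letting $r\to0$, we see that no smaller $\alpha$ is possible.

Lemma \ref{lm:key}\,(2) concerns straight lines, while \eqref{eq:integral} concerns geodesics. The next lemma connects the two. It uses the averaging of automorphisms, an idea going back to Suffridge \cite{Suffridge70}.

\begin{lemma}\label{lm:straight}
The function $B_f$ is non-increasing. If it is constant on some interval, then it is constant on $\R$, and $\dot c(t)=e^{bt}e_1$, where $b$ is its value.
\end{lemma}

\begin{proof}
Let $\Phi_s:=f\circ\phi_s\circ f^{-1}$ and $Y:=\partial_s^2\Phi_s|_{s=0}$, regarded as a vector field on $\Omega$. Since $\Omega$ is convex,
\[
\tfrac12(\Phi_s+\Phi_{-s})=\mathrm{id}+\tfrac{s^2}{2}\,Y+O(s^4)
\]
is a holomorphic self-mapping of $\Omega$, and so it does not increase the Kobayashi metric $\lambda$. Letting $s\to0$, we obtain
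\begin{equation}\label{eq:dissipative}
g(\nabla_\xi Y,\xi)\leq0\ \ \ \text{for every tangent vector }\xi.
\end{equation}
We have $Y(c(t))=\ddot c(t)$, $\dot c(0)=e_1$ and $\ddot c(0)=A_f(e_1,e_1)$. Applying \eqref{eq:first} and Lemma \ref{lm:compact} to $f_t$, we see that
\[
B_f=g(Y,\dot c),\ \ \ \ g(Y,Y)\leq4\ \ \ \text{along }c.
\]
As $c$ is a geodesic, $\dot B_f=g(\nabla_{\dot c}Y,\dot c)\leq0$.

Suppose that $B_f=b$ on an interval. By real-analyticity this holds on $\R$, so that $g(\nabla_{\dot c}Y,\dot c)\equiv0$. In view of \eqref{eq:dissipative}, $c$ maximizes $\int g(\nabla_{\dot\sigma}Y,\dot\sigma)\,dt$ among its compactly supported variations $\sigma$. Let $U$ be the variation field, and let $\mathcal{R}$ be the curvature tensor. The first variation is
\begin{align*}
0&=\int\Big[g\big(\nabla_t\nabla_UY+\mathcal{R}(U,\dot c)Y,\dot c\big)+g(\nabla_tY,\nabla_tU)\Big]dt\\
&=\int\Big[g(\nabla_tY,\nabla_tU)-g\big(\mathcal{R}(U,\dot c)\dot c,Y\big)\Big]dt,
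\end{align*}
because $g(\nabla_t\nabla_UY,\dot c)=\frac{d}{dt}g(\nabla_UY,\dot c)$. Hence $Y$ is a Jacobi field along $c$. Its normal component $Y^\perp$ is also a Jacobi field, and the curvature bound shows that $q:=g(Y^\perp,Y^\perp)$ satisfies $\ddot q\geq2q$. Since $q$ is nonnegative and bounded on $\R$, it vanishes. Thus $\ddot c=b\,\dot c$.
\end{proof}

\begin{lemma}\label{lm:average}
If $\ell>0$ and $B_f(0)=B_f(\ell)$, then $\int_0^\ell T_f\leq2\beta_n\ell+2(n-1)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lm:straight}, $B_f$ is a constant $b\leq2$, and $c$ moves along a real line in the direction $e_1$. Write $T_f=b+L$, where $L(t):=L_1(c(t),e_1)$. By Lemma \ref{lm:key},
\[
|L|\leq\sqrt2\,(n-1),\ \ \ \ bL\leq2(n-1)+\dot L.
\]
If $b\leq\sqrt2$, then $T_f\leq\sqrt2\,n\leq2\beta_n$. If $\sqrt2<b\leq2$, then
\[
\int_0^\ell T_f\leq\Big(b+\frac{2(n-1)}{b}\Big)\ell+\frac{L(\ell)-L(0)}{b}.
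\]
The last term is at most $2(n-1)$. The coefficient of $\ell$ is a convex function of $b$, which equals $\sqrt2\,n$ at $b=\sqrt2$ and $n+1$ at $b=2$. Hence it is at most $2\beta_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:boundary}\,(1)]
We may assume that $z=re_1$ with $r=\tanh t\geq0$. Put $\ell:=n/\varepsilon$. Both $B_f(0)-B_f(\ell)$ and $\int_0^\ell T_f$ depend continuously on $f$ in the compact family $\Kn$, and the former is nonnegative. By Lemma \ref{lm:average}, there exists $\delta=\delta(n,\varepsilon)>0$ such that
\[
B_f(0)-B_f(\ell)<\delta\ \ \Longrightarrow\ \ \int_0^\ell T_f\leq2\beta_n\ell+2n=2(\beta_n+\varepsilon)\ell.
\]
Applying this to $f_{j\ell}$, we obtain the same implication on each interval $[j\ell,(j+1)\ell]$. Since $B_f$ is non-increasing with values in $[-2,2]$, the hypothesis fails for at most $4/\delta$ of these intervals. On those intervals, and on the last incomplete one, we use $T_f\leq2\ord\Kn$. It follows that
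\[
\int_0^tT_f\leq2(\beta_n+\varepsilon)t+2\ell\,(1+4/\delta)\ord\Kn.
\]
By \eqref{eq:integral}, this is the upper bound.

For the lower bound, let $\tilde f\in\Kn$ be the affine normalization of $z\mapsto f(\phi_t(-z))$. The mapping $z\mapsto\phi_t(-z)$ interchanges $0$ and $re_1$, so \eqref{eq:transform} gives $\Delta_{\tilde f}(re_1)=1/\Delta_f(re_1)$. It remains to apply the upper bound to $\tilde f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:boundary}\,(2)]
When $n=2$, we have $\beta_n=(n+1)/2$. The mapping $f(z)=z/(1-z_1)$ has the required property, since its image is affinely equivalent to $\mathcal{S}$ and $\det Df=(1-z_1)^{-(n+1)}$.

When $n\geq3$, we have $\beta_n=n/\sqrt2$. The following construction works for all $n\geq2$. Set
\[
\Omega_2:=\left\{(\rho e^{i\theta},w'):\rho>0,\ |\theta|<\frac{\pi}{2\sqrt2},\ |w'|<\rho H(\theta)\right\},\ \ \ H(\theta):=\sqrt{\cos(\sqrt2\,\theta)}.
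\]
The real Hessian of $\rho H(\theta)$ has eigenvalues $0$ and $(H''+H)/\rho$, and
\[
H''+H=-\tfrac12\tan^2(\sqrt2\,\theta)\,H\leq0.
\]
Hence $\Omega_2$ is a convex cone. It is mapped biholomorphically onto $\mathcal{S}$ by
\[
\zeta=w_1^{\sqrt2},\ \ \ \ u=w_1^{\frac{1}{\sqrt2}-1}w',
\]
because $\re\zeta-|u|^2=\rho^{\sqrt2-2}(\rho^2H(\theta)^2-|w'|^2)$. Together with \eqref{eq:Cayley}, this gives a biholomorphism $\Bn\to\Omega_2$ which sends $re_1$ to $se_1$, where $s=\big(\frac{1+r}{1-r}\big)^{1/\sqrt2}$. Let $f\in\Kn$ be its affine normalization. Since $\Omega_2$ is a cone,
\begin{equation}\label{eq:cone}
K_{\Omega_2}(se_1)=s^{-2n}K_{\Omega_2}(e_1),\ \ \ s>0.
\end{equation}
By \eqref{eq:transform}, $\Delta_f(re_1)=s^n=\big(\frac{1+r}{1-r}\big)^{n/\sqrt2}$.
\end{proof}

\section{Proof of Corollary \ref{cor:Bergman}}

\begin{proof}[Proof of Corollary \ref{cor:Bergman}]
(1) By \eqref{eq:lambda},
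\[
\partial_v\bar\partial_v\big(-K_\Omega^{-a}\big)=aK_\Omega^{-a}\left((n+1)\lambda^2-a\,|\partial_v\log K_\Omega|^2\right).
\]
By Theorem \ref{th:order} and \eqref{eq:first}, the maximum of $|\partial_v\log K_\Omega|^2/\lambda^2$ over all triples $(\Omega,w,v)$ is $2(n^2+1)$. The assertion follows.

(2) The function $K_\Omega^{-\frac1{2n}}$ is concave by \cite[Corollary 1.3]{Xiong24}, and hence so is $K_\Omega^{-a}$ for $a\leq\frac1{2n}$. If $a>\frac1{2n}$, then \eqref{eq:cone} shows that $K_{\Omega_2}(se_1)^{-a}$ is a positive multiple of $s^{2na}$, which is not concave.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFG94} R. W. Barnard, C. H. FitzGerald and S. Gong, \emph{A distortion theorem for biholomorphic mappings in $\C^2$}, Trans. Amer. Math. Soc. \textbf{344} (1994), 907--924.

\bibitem{Berndtsson06} B. Berndtsson, \emph{Subharmonicity properties of the Bergman kernel and some other functions associated to pseudoconvex domains}, Ann. Inst. Fourier \textbf{56} (2006), 1633--1662.

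\bibitem{BZ20} Z. B\l ocki and W. Zwonek, \emph{Generalizations of the higher dimensional Suita conjecture and its relation with a problem of Wiegerinck}, J. Geom. Anal. \textbf{30} (2020), 1259--1270.

\bibitem{GongBook} S. Gong, \emph{Convex and Starlike Mappings in Several Complex Variables}, Kluwer, Dordrecht, 1998.

\bibitem{GKBook} I. Graham and G. Kohr, \emph{Geometric Function Theory in One and Higher Dimensions}, Marcel Dekker, New York, 2003.

\bibitem{MW82} C. D. Minda and D. J. Wright, \emph{Univalence criteria and the hyperbolic metric}, Rocky Mountain J. Math. \textbf{12} (1982), 471--479.

\bibitem{Pfaltzgraff97} J. A. Pfaltzgraff, \emph{Distortion of locally biholomorphic maps of the $n$-ball}, Complex Variables Theory Appl. \textbf{33} (1997), 239--253.

\bibitem{PS99} J. A. Pfaltzgraff and T. J. Suffridge, \emph{Linear invariance, order and convex maps in $\C^n$}, Complex Variables Theory Appl. \textbf{40} (1999), 35--50.

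\bibitem{PS00} J. A. Pfaltzgraff and T. J. Suffridge, \emph{Norm order and geometric properties of holomorphic mappings in $\C^n$}, J. Anal. Math. \textbf{82} (2000), 285--313.

\bibitem{RS95} K. A. Roper and T. J. Suffridge, \emph{Convex mappings on the unit ball of $\C^n$}, J. Anal. Math. \textbf{65} (1995), 333--347.

\bibitem{Suffridge70} T. J. Suffridge, \emph{The principle of subordination applied to functions of several variables}, Pacific J. Math. \textbf{33} (1970), 241--248.

\bibitem{Xiong24} Y. Xiong, \emph{Convexity of the Bergman kernels on convex domains}, arXiv:2407.19254.

\end{thebibliography}

\end{document}
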